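\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\pa{\partial}
\def\var{\varepsilon}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}:}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[Optimal entropy dissipation estimates for the Landau equation]{Optimal entropy dissipation estimates\\ for the Landau equation\\ with Coulomb interaction, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an optimal form of Desvillettes' lower bound for the entropy dissipation $D(f)$ of the Landau operator with Coulomb interaction. If $H(f)$ is the entropy, then $e^{H(f)}D(f)$ controls an anisotropic weighted Fisher information of $f$ relative to a Maxwellian, with no additive constant and no moment beyond the energy. The weight and the factor $e^{H(f)}$ cannot be improved. A multiscale version of the estimate determines $D(f)$ up to a factor $2$. We then find all the polynomially weighted $L^p$ norms which $D(f)$ controls. As applications, we show that every $H$-solution satisfies the entropy identity and converges to equilibrium. When the initial datum has a moment of order $k>2$, the relative entropy decays at the optimal rate $t^{-(k-2)/3}$.
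\end{abstract}

\keywords{Landau equation, entropy dissipation, Fisher information, Coulomb interaction, trend to equilibrium}

\maketitle

\section{Introduction and main results}

\subsection{Description of the equation and notation}

The spatially homogeneous Landau equation for a density $f=f(t,v)\ge0$, with $v\in\R^N$ and $N\ge2$, is
\begin{equation}\label{landau}
\pa_t f=\nabla\cdot\int_{\R^N}a(v-w)\,\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\,dw,
\end{equation}
where $a(z)=\psi(|z|)\,(\mathrm{Id}-z\otimes z/|z|^2)$. The usual kernels are $\psi(r)=r^{\gamma+2}$. The Coulomb case is $N=3$, $\gamma=-3$.

We write $z=v-w$, $\jb v=(1+|v|^2)^{1/2}$, $\|f\|_{L^p_k}=\|\jb{\cdot}^kf\|_{L^p}$, and $x\wedge y=(x_iy_j-x_jy_i)_{i<j}$. Thus
$$(x\wedge y)\cdot(x'\wedge y')=(x\cdot x')(y\cdot y')-(x\cdot y')(y\cdot x').$$
With $L=z\wedge(\nabla_v-\nabla_w)$, the entropy and its dissipation are
$$H(f)=\int f\ln f\,dv,\qquad D_\psi(f)=2\iint\frac{\psi(|z|)}{|z|^2}\,\big|L\sqrt{f(v)f(w)}\big|^2\,dv\,dw.$$
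We set $D_\psi(f)=+\infty$ if the distribution $L\sqrt{f(v)f(w)}$ is not in $L^2_{loc}$. When $\sqrt f\in H^1_{loc}$, we put $\nabla\ln f=2\nabla\sqrt f/\sqrt f$ on $\{f>0\}$, and then
\begin{equation}\label{defD}
D_\psi(f)=\frac12\iint\frac{\psi(|z|)}{|z|^2}\,|q|^2f(v)f(w)\,dv\,dw,\qquad q=z\wedge\big(\nabla\ln f(v)-\nabla\ln f(w)\big).
\end{equation}

Let $\F$ be the set of $f\ge0$ with $\int f=1$ and $\int f|v|^2\le N$. We call $f\in\F$ \emph{normalized} if $\int fv=0$ and $\int f|v|^2=N$. Every nonzero $f\ge0$ in $L^1_2$ can be normalized by scaling and translation. The Maxwellians are $M_{u,\beta}=(\beta/2\pi)^{N/2}e^{-\beta|v-u|^2/2}$, and $\mu=M_{0,1}$. We also set
$$H(f|M)=\int f\ln\frac fM\,dv,\qquad E_R(f)=\int_{|v|>R}f\,|v|^2\,dv.$$
Finally, with $|y|_v^2=|y|^2+|v\wedge y|^2$, we define
$$I_\gamma(f)=\int f\,|\nabla\ln f|_v^2\,\jb v^{\gamma}dv,\qquad I_\gamma(f|M)=\int f\,\Big|\nabla\ln\frac fM\Big|_v^2\,\jb v^{\gamma}dv.$$
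Radial derivatives carry the weight $\jb v^\gamma$ and tangential ones the weight $\jb v^{\gamma+2}$. In the Coulomb case we write $D$ and $I$ for $D_\psi$ and $I_{-3}$.

In the Coulomb case, Villani \cite{V} built a global \emph{$H$-solution} for each normalized datum $f_{in}$ of finite entropy. This is a function $f\in C(\R_+;\mathcal D'(\R^3))$ with $f(0)=f_{in}$, such that for all $t$ the density $f(t)$ is normalized,
\begin{equation}\label{Hineq}
H(f(t))+\int_0^tD(f(s))\,ds\le H(f_{in}),
\end{equation}
and, for all $\varphi\in C_c^\infty(\R^3)$, with $\bar\varphi=\varphi(v)+\varphi(w)$,
\begin{equation}\label{Hsol}
\int (f(t)-f_{in})\,\varphi\,dv=-\frac12\int_0^t\!\!\iint|z|^{-3}\,q\cdot L\bar\varphi\;f(s,v)f(s,w)\,dv\,dw\,ds.
\end{equation}

\subsection{Existing entropy dissipation estimates and new results in the Coulomb case}

Desvillettes \cite[Theorem 1]{D} proved that for normalized $f$ with entropy at most $\bar H$,
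\begin{equation}\label{old}
\int|\nabla\sqrt f|^2\,\jb v^{-3}\,dv\le C(\bar H)\,(1+D(f)).
\end{equation}
For radial $f$ with $\int f|\ln f|\le\bar H$, he obtained $C(\bar H)=Ce^{16\bar H/3}$. He also raised the possibility that the singularity of $\psi$, which his proof discards, leads to better estimates.

Estimate (\ref{old}) has since been improved in several directions. Carrapatoso, Desvillettes and He \cite{CDH} removed the additive constant at the price of a fifth moment:
\begin{equation}\label{cdh}
\int f\,|\nabla\ln(f/\mu)|^2\,\jb v^{-3}\,dv\le C(\bar H)\,\|f\|_{L^1_5}\,D(f).
\end{equation}
Ji \cite{Ji}, using the anisotropic ellipticity bound of Silvestre \cite{S}, showed that $C(\bar H)(1+D(f))$ controls $I(f)$ and $\|f\|_{L^3_{-5/3}}$. He also showed that the exponents $3$ and $-5/3$ are optimal. Tangential derivatives are estimated in \cite{CDDW} too. An explicit exponential dependence on the entropy is tracked in \cite{DHW}. Estimates which do not involve the entropy are given in \cite{D2}, for $\gamma\in[0,1]$ and small dissipation.

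Our main theorem has the anisotropic weight, no additive constant, no extra moment, and the optimal dependence on the entropy.

\begin{Thm}\label{main}
There is an absolute constant $C$ with the following property. Let $N=3$ and $f\in\F$ with $D(f)<\infty$. Then $\sqrt f\in H^1_{loc}$, and there is a Maxwellian $M=M_{u,\beta}$ with $|u|\le C$ and $\frac12\le\beta\le Ce^{2H(f)/3}$ such that
\begin{equation}\label{m1}
I(f|M)\le C\,e^{H(f)}\,D(f).
\end{equation}
Moreover
\begin{equation}\label{m2}
I(f)\le C\,\big(e^{H(f)}\,D(f)+e^{2H(f)/3}\big).
\end{equation}
If $f$ is normalized and $E_R(f)\le1$ for some $R\ge2$, then, whatever the entropy,
\begin{equation}\label{m3}
I(f)\le C\,R^3\,(1+D(f))^2.
\end{equation}
The radial and tangential weights and the exponentials in (\ref{m1}), (\ref{m2}) are optimal, and so is the exponent $2$ in (\ref{m3}).
\end{Thm}

Optimality is made precise in subsection \ref{secopt}. Estimate (\ref{m1}) implies (\ref{cdh}). Indeed, if $f\in L^1_5$ is normalized and $\eta=\nabla\ln(f/M)$, then $\int f\eta=-\beta u$ and $\int f\,v\cdot\eta=3(\beta-1)$. By Cauchy--Schwarz, $|\beta u|^2+|\beta-1|^2\le C\|f\|_{L^1_5}I(f|M)$, so that $I(f|\mu)\le Ce^{H(f)}\|f\|_{L^1_5}D(f)$.

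For $\gamma\in[-2,0]$ the analogue of (\ref{m1}) can be reversed, but in the Coulomb case it cannot (see subsection \ref{secopt}). A two-sided estimate has to involve all scales. For $g\ge0$, let $M_g$ be the Maxwellian with the same mean velocity and temperature as $g$, and put
$$J(g)=\iint\Big|(v-w)\wedge\nabla\ln\frac g{M_g}(v)\Big|^2g(v)g(w)\,dv\,dw.$$

\begin{Thm}\label{two}
Let $f\ge0$ be a nonzero function in $L^1(\R^3)$ with $\sqrt f\in H^1_{loc}$, and let $f_{x,r}(v)=f(v)\,e^{-|v-x|^2/r^2}$. Then
$$\frac4{\pi^2}\int_0^\infty\!\!\int_{\R^3}J(f_{x,r})\,\frac{dx\,dr}{r^7}\le D(f)\le\frac8{\pi^2}\int_0^\infty\!\!\int_{\R^3}J(f_{x,r})\,\frac{dx\,dr}{r^7}.$$
\end{Thm}

By Theorem \ref{main}, the singularity of $\psi$ does not improve the weight of the Fisher information. It does improve the weighted $L^p$ estimates, and we determine these completely. Set
$$k(p)=\min\Big(\frac9{2p}-\frac52,\ \frac{13}p-6\Big),\qquad\theta(p)=\frac32\Big(1-\frac1p\Big).$$

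\begin{Thm}\label{leb}
Let $N=3$, $\bar H\ge0$ and $1\le p\le3$. For all $f\in\F$ with $H(f)\le\bar H$,
\begin{equation}\label{lp}
\|f\|_{L^p_{k(p)}}\le C(\bar H)\,(1+D(f))^{\theta(p)}.
\end{equation}
The exponent $\theta(p)$ cannot be lowered. If $p>3$, or if $k>k(p)$, then $\|f\|_{L^p_k}$ is unbounded along a sequence in $\F$ on which $H\le0$ and $D$ is bounded.
\end{Thm}

The two expressions in $k(p)$ cross at $p=17/7$. Interpolation between the energy and the bound of \cite{Ji} gives the weight $\frac{11}{2p}-\frac72$, which is smaller than $k(p)$ for all $p\in(1,3)$. For instance it gives the unweighted space $L^{11/7}$, whereas (\ref{lp}) gives $L^{9/5}$. In particular every $H$-solution lies in $L^{3/2}([0,T];L^{9/5}(\R^3))$.

The work closest to Theorem \ref{leb} is that of Xu \cite{Xu}. He bounds an $L^{5/3}$ norm of the upper part of $f$ by means of its mass, two transverse derivatives, and the dissipation carried by $\{f>K\}$. In this way the collisions among fast particles supply the missing radial derivative. We use the same mechanism, through a different inequality which reaches $p=17/7$.

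We end with two applications to equation (\ref{landau}) in the Coulomb case.

\begin{Prop}\label{ident}
For every $H$-solution and all $t\ge0$, equality holds in (\ref{Hineq}).
\end{Prop}

Chain rules for the entropy are proven in \cite{CDDW} under additional integrability assumptions, and in \cite{DH} by means of the cross-product structure, which we also use. We do not know of an earlier proof covering all $H$-solutions in the Coulomb case.

\begin{Prop}\label{rate}
Every $H$-solution satisfies $H(f(t)|\mu)\to0$ as $t\to\infty$. If $E_R(f_{in})\le AR^{-\sigma}$ for some $A,\sigma>0$ and all $R\ge1$, then
$$H(f(t)|\mu)\le C(A,\sigma,H(f_{in}))\,(1+t)^{-\sigma/3}.$$
If in addition $\liminf_{R\to\infty}R^\sigma E_R(f_{in})>0$, then $\liminf_{t\to\infty}t^{\sigma/3}H(f(t)|\mu)>0$.
\end{Prop}

So for $f_{in}\in L^1_k$ with any $k>2$, the decay exponent is $(k-2)/3$, and it is the best possible. The result of \cite{CDH} requires $k>19/2$ and gives the exponents below $(2k^2-25k+57)/(9(k-2))$. See \cite{CM} for the theory near equilibrium.

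\subsection{Structure of the paper}

Section \ref{sec2} contains the proofs of Theorems \ref{main} and \ref{two}, with an extension to all dimensions and soft potentials. Theorem \ref{leb} is proven in section \ref{sec3}, Proposition \ref{ident} in section \ref{sec4}, and Proposition \ref{rate} in section \ref{sec5}. The classical inequalities that we use are listed in the Appendix.

\section{The entropy dissipation controls a relative Fisher information}\label{sec2}

\subsection{The main estimate in a general setting}

\begin{Thm}\label{gen}
Let $N\ge2$, $\gamma\le0$, $K>0$, and assume that $\psi(r)\ge Kr^2(1+r^2)^{\gamma/2}$. There is $C=C(N,\gamma,K)$ with the following property. If $f\in\F$ and $D_\psi(f)<\infty$, then $\sqrt f\in H^1_{loc}$, and
$$I_\gamma(f|M)\le C\,e^{\frac{2H(f)}{N-1}}D_\psi(f),\qquad I_\gamma(f)\le C\Big(e^{\frac{2H(f)}{N-1}}D_\psi(f)+e^{\frac{2H(f)}N}\Big)$$
for some $M=M_{u,\beta}$ with $|u|\le C$ and $\frac12\le\beta\le Ce^{2H(f)/N}$.
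\end{Thm}

{\bf Remarks}: The assumption covers $\psi(r)=r^{\gamma+2}$. It also covers the kernels $\psi\ge K\min(1,r^{\gamma_1+2})$ of \cite[Theorem 3]{D}, with $\gamma=\min(\gamma_1,-2)$.

The proof bounds $\psi(|z|)/|z|^2$ from below by a product $\phi(v)\phi(w)$. What remains is the quadratic form of Maxwellian molecules ($\gamma=0$) for the density $\phi f$, evaluated at the field $\nabla\ln f$, and this form can be computed exactly. The explicit computation of the dissipation for $\gamma=0$ is due to Desvillettes and Villani \cite{DV}, and Lemma \ref{korn} is a version of it for arbitrary vector fields. Comparison with $\gamma=0$ was used for soft potentials by Toscani and Villani \cite{TV}.

\subsection{The case of Maxwellian molecules}

\begin{Lem}\label{reg}
Let $g\in L^2(\R^N)$ be nonzero. If $L(g(v)g(w))\in L^2_{loc}(\R^{2N})$, then $g\in H^1_{loc}$.
\end{Lem}

\pf{Lemma \ref{reg}} The functions $g,gw_1,\dots,gw_N$ are linearly independent. For each $i$ there is therefore $\chi\in C_c^\infty$ with $\int\chi g=0$ and $\int\chi g\,w\,dw=-e_i$. Testing $L(g(v)g(w))$ against $\chi(w)$ shows that
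$$e_i\wedge\nabla g(v)+g(v)\int g(w)\,(v-w)\wedge\nabla\chi(w)\,dw$$
lies in $L^2_{loc}$. Hence $e_i\wedge\nabla g\in L^2_{loc}$ for all $i$. $\square$
\medskip

Let $\nu$ be a probability density with mean $\bar v$ and covariance matrix $\Sigma$, and let $\tau=\operatorname{tr}\Sigma<\infty$. For a measurable vector field $\xi$, we set
\begin{align}
\mathcal E_\nu(\xi)&=\frac12\iint|z\wedge(\xi(v)-\xi(w))|^2\,\nu(v)\nu(w)\,dv\,dw,\notag\\
\mathcal J_\nu(\xi)&=\iint|z\wedge\xi(v)|^2\,\nu(v)\nu(w)\,dv\,dw=\int\big(|(v-\bar v)\wedge\xi|^2+\tau|\xi|^2-\xi\cdot\Sigma\xi\big)\,\nu.\label{defJ}
\end{align}

\begin{Lem}\label{korn}
Assume that $\mathcal E_\nu(\xi)<\infty$. Then $\xi\in L^2(\nu)$, and the field
$$\eta=\xi+\beta(v-\bar v)-b,\qquad b=\int\xi\,\nu,\qquad\beta=-\frac1\tau\int(v-\bar v)\cdot\xi\,\nu,$$
satisfies $\mathcal J_\nu(\eta)\le\mathcal E_\nu(\xi)\le2\,\mathcal J_\nu(\eta)$.
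\end{Lem}

\pf{Lemma \ref{korn}} For $\nu$-almost every $w$, the function $v\mapsto(v-w)\wedge\xi(v)$ is in $L^2(\nu)$. Taking $N+1$ affinely independent such points, we see that $\xi$ and $v\wedge\xi$ are in $L^2(\nu)$. This justifies the expansion below.

We have $\mathcal E_\nu(\xi)=\mathcal E_\nu(\eta)$, so the upper bound follows from the triangle inequality. Next,
$$\mathcal E_\nu(\eta)=\mathcal J_\nu(\eta)-\iint\big((v-w)\wedge\eta(v)\big)\cdot\big((v-w)\wedge\eta(w)\big)\,\nu(v)\nu(w)\,dv\,dw.$$
Expand the last integrand into four terms. Two of them integrate to zero because $\int\eta\,\nu=0$. With $B=\int v\otimes\eta\,\nu$, the other two give
$$\mathcal E_\nu(\eta)=\mathcal J_\nu(\eta)+\Big|\int v\wedge\eta\,\nu\Big|^2+\sum_{i,j}B_{ij}^2-(\operatorname{tr}B)^2.$$
The choice of $\beta$ makes $\operatorname{tr}B=0$. $\square$

\subsection{Proof in the general case}

\pf{Theorem \ref{gen}} By Lemma \ref{reg}, $\xi=\nabla\ln f$ is defined and (\ref{defD}) holds. Let
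$$\phi(v)=\Big(1+\frac{|v|^2}{2|\gamma|+1}\Big)^{\gamma/2},\qquad m=\int\phi f,\qquad\nu=\frac{\phi f}m.$$
Then $\phi$ is comparable to $\jb v^\gamma$, $c\le m\le1$, and $\nabla\ln\phi$ is bounded and $\frac12$-Lipschitz. Since $\phi$ is nonincreasing in $|v|$, inequality (\ref{cheb}) gives $\tau+|\bar v|^2\le N$. From $\jb z\le\sqrt2\jb v\jb w$ we get $\psi(|z|)/|z|^2\ge c\,\phi(v)\phi(w)$. Hence, with $\eta$, $\beta$, $b$ as in Lemma \ref{korn},
\begin{equation}\label{key}
\mathcal J_\nu(\eta)\le\mathcal E_\nu(\xi)\le C\,D_\psi(f).
\end{equation}

We now estimate $\beta$ and $b$. We have $\nabla\nu=(\xi+\nabla\ln\phi)\nu$, so $\jb v\nabla\nu\in L^1$. Integrating by parts,
$$b=-\int\nabla\ln\phi\;\nu,\qquad\beta\tau=N+\int(v-\bar v)\cdot\big(\nabla\ln\phi(v)-\nabla\ln\phi(\bar v)\big)\,\nu.$$
Thus $|b|\le C$ and $|\beta\tau-N|\le\tau/2$, which gives $\frac12\le\beta\le\frac{3N}{2\tau}$. With $u=\bar v+b/\beta$ and $M=M_{u,\beta}$, we have $|u|\le C$ and $\eta=\nabla\ln(f/M)$.

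Let $\sigma_1\ge\dots\ge\sigma_N>0$ be the eigenvalues of $\Sigma$, and let $s=\tau-\sigma_1\le N$. The integrand of $\mathcal J_\nu(\eta)$ in (\ref{defJ}) is at least $(|(v-\bar v)\wedge\eta|^2+s|\eta|^2)\nu\ge c\,s\,|\eta|_v^2\,\nu$. Since $v\wedge(v-\bar v)=\bar v\wedge(v-\bar v)$, we also have $\int|\eta-\xi|_v^2\,\nu\le C(\beta^2\tau+1)\le C/\tau$. Therefore
\begin{equation}\label{stau}
I_\gamma(f|M)\le\frac Cs\,D_\psi(f),\qquad I_\gamma(f)\le\frac Cs\,D_\psi(f)+\frac C\tau.
\end{equation}

It remains to bound $s$ and $\tau$ from below. Let $\delta(v)$ be the distance from $v$ to an affine subspace of codimension $n\ge1$, and let $S=\int\delta^2\nu$. Apply (\ref{gibbs}) with $g=\exp(-|v|^2-\phi\,\delta^2/S)$. This gives $H(f)\ge-N-1-\ln\int g$. On the shell $j\le|v|<j+1$ we have $\phi\ge(j+2)^\gamma$, so that
$$\int g\le\sum_{j\ge0}e^{-j^2}(2j+2)^{N-n}\big(\pi S\,(j+2)^{|\gamma|}\big)^{n/2}=C\,S^{n/2}.$$
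Hence $1/S\le Ce^{2H(f)/n}$. For the point $\bar v$ we have $n=N$ and $S=\tau$. For the line through $\bar v$ along the first eigenvector of $\Sigma$, we have $n=N-1$ and $S=s$. Inserting these two bounds in (\ref{stau}) and in $\beta\le3N/(2\tau)$ ends the proof. $\square$

\pf{the estimates of Theorem \ref{main}} Estimates (\ref{m1}) and (\ref{m2}) are the case $N=3$, $\gamma=-3$, $K=1$ of Theorem \ref{gen}. For (\ref{m3}) we keep the notation of the last proof. On $\{|v|\le R\}$, the function $f$ has mass at least $3/4$, momentum at most $1/2$ in norm, and second moment at least $2$. Therefore
$$\tau\ge cR^{-3}\int_{|v|\le R}f\,|v-\bar v|^2\ge cR^{-3}\Big(2-|\bar v|+\frac34|\bar v|^2\Big)\ge cR^{-3}.$$
Let $e$ be a unit eigenvector for $\sigma_2$. Since $\tau-\sigma_2\ge\tau/2$, (\ref{key}) gives $\int(\eta\cdot e)^2\nu\le CD(f)/\tau$. Hence $\int(e\cdot\nabla\ln\nu)^2\nu\le C(1+D(f))/\tau$. By integration by parts and Cauchy--Schwarz,
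$$1=\Big(\int\big(e\cdot(v-\bar v)\big)\,e\cdot\nabla\nu\Big)^2\le\sigma_2\int(e\cdot\nabla\ln\nu)^2\nu.$$
So $1/s\le1/\sigma_2\le CR^3(1+D(f))$, and (\ref{m3}) follows from (\ref{stau}). $\square$

\pf{Theorem \ref{two}} Let $D_0$ be the dissipation for $\psi(r)=r^2$. Multiplying $f$ by a Maxwellian does not change $q$ in (\ref{defD}). Moreover,
$$\int_0^\infty\!\!\int e^{-(|v-x|^2+|w-x|^2)/r^2}\,\frac{dx\,dr}{r^7}=\Big(\frac\pi2\Big)^{3/2}\int_0^\infty e^{-|z|^2/(2r^2)}\,\frac{dr}{r^4}=\frac{\pi^2}{4|z|^3}.$$
Therefore
$$D(f)=\frac4{\pi^2}\int_0^\infty\!\!\int D_0(f_{x,r})\,\frac{dx\,dr}{r^7}.$$
Let $g=f_{x,r}$. The triangle inequality gives $D_0(g)\le2J(g)$. If $D_0(g)<\infty$, we use Lemma \ref{korn} with $\nu=g/\int g$ and $\xi=\nabla\ln g$. Integration by parts gives $b=0$ and $\beta=3/\tau$, that is, $\eta=\nabla\ln(g/M_g)$. Hence $J(g)\le D_0(g)$. $\square$

\subsection{Optimality}\label{secopt}

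In this subsection $\psi(r)=r^{\gamma+2}$ with $-N-2<\gamma\le0$. We set
$$P(g,h)=\iint|z|^\gamma\,|z\wedge\nabla\ln g(v)|^2g(v)h(w)\,dv\,dw,$$
so that $D_\psi(g)\le2P(g,g)$. We fix a probability density $h_0$ whose square root is smooth and compactly supported in the open unit ball.

\begin{Prop}\label{opt}
Let $\bar H\ge H(h_0)+1$, and let $A(v)$ be a continuous field of nonnegative symmetric matrices. Assume that for some $B<\infty$,
$$\int f\,\nabla\ln f\cdot A\nabla\ln f\,dv\le D_\psi(f)+B$$
for all $f\in\F$ with $H(f)\le\bar H$ and $\sqrt f\in H^1$. Then for $|v|\ge2$ and $y\in\R^N$,
$$y\cdot A(v)y\le C(N,\gamma)\,\jb v^\gamma\big(|v\wedge y|^2+e^{-2\bar H/(N-1)}|y|^2\big).$$
\end{Prop}

\pf{Proposition \ref{opt}} Fix $|v_0|\ge2$ and choose coordinates with $v_0=|v_0|e_1$. Let $f_0(w)=\var^{1-N}h_0(w_1,w_2/\var,\dots,w_N/\var)$, where $\var\le1$ is defined by
$$H(f_0)=H(h_0)-(N-1)\ln\var=\bar H-1.$$
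On the support of $f_0$ we have $|(v_0-w)\wedge y|\le2|v_0\wedge y|+\var|y|$. Therefore
\begin{equation}\label{tube}
y\cdot(a*f_0)(v_0)\,y\le C\jb{v_0}^\gamma\big(|v_0\wedge y|^2+\var^2|y|^2\big).
\end{equation}
Let $y\ne0$, $t>0$, and let $\chi\in C_c^\infty$ be supported near $v_0$ with $\int\chi^2=1$. Let $f_n$ be the function $f_0+(t/n)^2\chi^2\sin^2(n\,y\cdot v)$ divided by its mass. For large $n$, $f_n\in\F$ and $H(f_n)\le\bar H$. The perturbation tends to $0$ uniformly, and the gradient of its square root is $\pm t\chi\cos(n\,y\cdot v)\,y+O(1/n)$. Thus
\begin{align}
\liminf_n\int f_n\,\nabla\ln f_n\cdot A\nabla\ln f_n&\ge2t^2\int\chi^2\,y\cdot Ay,\label{o1}\\
\limsup_nD_\psi(f_n)&\le2P(f_0,f_0)+4t^2\int\chi^2\,y\cdot(a*f_0)y.\label{o2}
\end{align}
We let $t\to\infty$, then concentrate $\chi^2$ at $v_0$, and use (\ref{tube}). $\square$

\pf{the optimality in Theorem \ref{main}} By Proposition \ref{opt}, the weights and the factor $e^{H(f)}$ in (\ref{m2}) cannot be improved, whatever the additive constant. The same holds for (\ref{m1}), since such an estimate, with $u$ and $\beta$ bounded in terms of the entropy, implies one of the form (\ref{m2}). For $f=M_{0,\beta}$ with $\beta\ge1$, we have $D(f)=0$ and $I(f)\ge c\beta=c'e^{2H(f)/3}$. So the additive term is optimal too.

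For (\ref{m3}), use the $f_n$ above with $v_0=2e_1$, $y=e_1$, $t=\var^{-2}$, $\chi$ supported in $B(v_0,\var)$, and $\var$ small. We have
$$P(f_0,f_0)\le\big\||\cdot|^{-1}*f_0\big\|_\infty\int f_0|\nabla\ln f_0|^2\le C\var^{-2}|\ln\var|.$$
For large $n$, (\ref{o1}) and (\ref{o2}) give $I(f_n)\ge c\var^{-4}$ and $D(f_n)\le C\var^{-2}|\ln\var|$. The translation and scaling which normalize $f_n$ stay in a compact set. They preserve these bounds and keep the supports in a fixed ball. $\square$
\medskip

{\bf Remarks}: For every $\gamma\le0$,
\begin{equation}\label{split}
|z|^\gamma|z\wedge y|^2\le C\jb w^2\jb v^\gamma|y|_v^2\quad\text{if }|z|\ge\tfrac12\jb v,\qquad\jb w\ge\tfrac12\jb v\quad\text{otherwise.}
\end{equation}
If $\gamma\in[-2,0]$, the first inequality therefore holds for all $z$. It follows that $D_\psi(f)\le CI_\gamma(f|M)$ for every $f\in\F$ and every $M$, so Theorem \ref{gen} is two-sided in this range.

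This fails in the Coulomb case. For $f=(1-\ell^{1/2})h_0+\ell^{-5/2}h_0((\cdot-2e_1)/\ell)$ and $\ell\to0$, the entropy is bounded, $I(f|\mu)\le C\ell^{-3/2}$, and $D(f)\ge\ell^{-2}D(h_0)$.

\section{The singularity improves the weighted $L^p$ estimates}\label{sec3}

From now on we work in the Coulomb case. In this section we write $v=(v',v_3)$ with $v'\in\R^2$, and $\nabla'=(\pa_1,\pa_2)$.

\subsection{A nonlinear anisotropic Sobolev inequality}

\begin{Lem}\label{sob}
For $0\le U\in H^1(\R^3)$, let
$$Y(U)=\iint\frac{|z'|^2}{|z|^3}\,|\pa_3U(v)|^2\,U(w)^2\,dv\,dw+\int U^4.$$
Then $\int U^{14/3}\le C\,Y(U)^{2/3}\int|\nabla'U|^2$.
\end{Lem}

\pf{Lemma \ref{sob}} For $0\le u\in H^1(\R^2)$, let $X(u)=\iint u(x)^2u(y)^2|x-y|^{-1}dx\,dy$ and $K=\int|\nabla u|^2$. We first show that
\begin{equation}\label{cs}
\int_{\R^2}u^{14/3}\le C\,X(u)^{2/3}K.
\end{equation}
This is an inequality of the type studied in \cite{BFV}. Tile the plane by squares $Q$ of side $\ell$, and let $m_Q=\int_Qu^2$. Then $\sum_Qm_Q^2\le\sqrt2\,\ell X(u)$. Summing (\ref{gn}) over the squares gives
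$$\int u^{14/3}\le C(\ell X(u))^{1/2}K^{4/3}+C\ell^{-8/3}(\ell X(u))^{7/6}.$$
The choice $\ell=X(u)^{1/3}K^{-2/3}$ yields (\ref{cs}).

It now suffices to prove that $X(U(\cdot,\zeta))\le CY(U)$ for almost every $\zeta$, and to integrate (\ref{cs}) in $\zeta$. By translation we take $\zeta=0$. For $x,y\in\R^2$ and $r=|x-y|$, let
$$m_x=\int_0^rU(x,s)^2ds,\qquad e_x=\int_0^r|\pa_3U(x,s)|^2ds,$$
and define $m_y,e_y$ in the same way. Then $U(x,0)^2\le m_x/r+2\sqrt{m_xe_x}\le3\sqrt{m_x(e_x+m_x/r^2)}$. We multiply by the same bound at $y$, and use the arithmetic-geometric mean inequality and the symmetry in $x,y$:
$$X(U(\cdot,0))\le9\iint\Big(\frac{e_x\,m_y}r+\frac{m_x\,m_y}{r^3}\Big)dx\,dy.$$
If $v=(x,s)$ and $w=(y,s')$ with $s,s'\in[0,r]$, then $1/r\le2^{3/2}|z'|^2/|z|^3$. So the first term is at most $CY(U)$. For the second, let $n(s)=\|U(\cdot,s)^2\|_{L^2(\R^2)}$. Young's inequality in $\R^2$ and (\ref{hardy}) give
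$$\iint\frac{m_xm_y}{r^3}\,dx\,dy\le2\pi\int_0^\infty\!\!\int_0^\infty\frac{n(s)n(s')}{\max(s,s')}\,ds\,ds'\le8\pi\int U^4.\qquad\square$$

In the next lemma we restrict the dissipation to an upper level set, as in \cite{GGIV} and \cite{Xu}.

\begin{Lem}\label{loc}
Let $R\ge1$, $d>0$, and let $F\ge0$ satisfy $\sqrt F\in H^1(\R^3)$ and
$$\int|\nabla'\sqrt F|^2\le Rd,\qquad\|F\|_{L^3}\le R^{5/3}d,\qquad D(F)\le d.$$
Then $\int F^{17/7}\le C\big(\|F\|_{L^1}^{2/7}(Rd)^{15/7}+R^{11/7}d^{13/7}\big)$.
\end{Lem}

\pf{Lemma \ref{loc}} Put $T=Rd$ and, for $\rho>0$,
$$V(\rho)=|\{F>\rho\}|,\qquad W(\rho)=T^3\rho^{-3}+Td^{2/3}\rho^{-7/3},\qquad S=\sup_{\rho>0}\frac{V(\rho)}{W(\rho)}.$$
Since $F\in L^3$, $S$ is finite. We show that $S\le C$.

Fix $\rho$, and let $g=(F-\rho)_+$ and $U=(\sqrt F-\sqrt\rho)_+$, so that $U^2\le g\le F1_{F>\rho}$. Restrict the integral (\ref{defD}) to $\{F>\rho\}\times\{F>\rho\}$ and expand the square. Each term is finite because $|\cdot|^{-1}*F$ is bounded. Since $\sum_{i,j}\pa_{ij}a_{ij}=-8\pi\delta_0$ and $g\in W^{1,6/5}$, the cross term is $\iint\nabla g(v)\cdot a(z)\nabla g(w)=8\pi\int g^2$. We obtain
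$$4\iint|z|^{-3}\,|z\wedge\nabla U(v)|^2\,U(w)^2\,dv\,dw\le d+8\pi\int g^2.$$
As $|z'|\,|\pa_3U|\le|z\wedge\nabla U|+|z|\,|\nabla'U|$, it follows that
$$Y(U)\le C\Big(d+\int g^2+T\,\big\||\cdot|^{-1}*g\big\|_\infty\Big).$$
We use the layer cake formula and the bound $\int_A|v-w|^{-1}dw\le C|A|^{2/3}$:
\begin{align*}
\int g^2&\le2\int_\rho^\infty sV(s)\,ds\le CS\rho^2W(\rho),\\
\big\||\cdot|^{-1}*g\big\|_\infty&\le C\int_\rho^\infty V(s)^{2/3}ds\le CS^{2/3}\rho\,W(\rho)^{2/3}.
\end{align*}
Since $T\le\rho W(\rho)^{1/3}$, we get $Y(U)\le C(d+(1+S)\rho^2W(\rho))$. Now $U>\sqrt\rho$ on $\{F>4\rho\}$, so Lemma \ref{sob} gives
$$V(4\rho)\le CT\rho^{-7/3}\big(d+(1+S)\rho^2W(\rho)\big)^{2/3}\le C(1+S)^{2/3}W(\rho).$$
As $W(\rho)\le64W(4\rho)$, we find $S\le C(1+S)^{2/3}$, hence $S\le C$.

Together with the $L^1$ and $L^3$ bounds, this yields
$$V(\rho)\le C\min\Big(\frac{\|F\|_{L^1}}\rho,\frac{(Rd)^3}{\rho^3}\Big)+C\min\Big(\frac{Rd^{5/3}}{\rho^{7/3}},\frac{R^5d^3}{\rho^3}\Big).$$
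We integrate against $\rho^{10/7}d\rho$. The first minimum switches at $\rho^2=(Rd)^3/\|F\|_{L^1}$ and the second at $\rho=R^6d^2$. Since $7/3<17/7<3$, both integrals converge, and they give the two terms of the statement. $\square$

\subsection{Weighted $L^p$ estimates}

\pf{Theorem \ref{leb}} For all $x,v,y\in\R^3$,
\begin{equation}\label{peetre}
\jb x^{-3}|y|_x^2\le C\jb{v-x}^5\jb v^{-3}|y|_v^2.
\end{equation}
For $x\in\mathbb Z^3$, let $F_x=f\,e^{-|v-x|^2}$, $R=\jb x$ and $i_x=R^{-3}\int|\nabla\sqrt{F_x}|_x^2\,dv$. By (\ref{peetre}), and because $F_x$ has the same $q$ as $f$,
$$\sum_xi_x\le C\big(I(f)+\|f\|_{L^1_{-1}}\big),\qquad\sum_xD(F_x)\le C\,D(f).$$
In orthonormal coordinates whose third axis contains $x$, we have $|y|_x^2=R^2|y'|^2+y_3^2$. So $\int|\nabla'\sqrt{F_x}|^2\le Ri_x$ and $\int|\pa_3\sqrt{F_x}|^2\le R^3i_x$, and (\ref{asob}) gives $\|F_x\|_{L^3}\le CR^{5/3}i_x$. Summing over $x$, we recover in the following form the weighted Sobolev inequality of \cite{Ji}, which holds for all $f\ge0$:
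\begin{equation}\label{L3}
\|f\|_{L^3_{-5/3}}\le C\big(I(f)+\|f\|_{L^1_{-1}}\big).
\end{equation}
With (\ref{m2}), this is (\ref{lp}) for $p=3$.

Next we use Lemma \ref{loc} with $d_x=C(i_x+D(F_x))$. We have $\|F_x\|_{L^1}\le CR^{-2}$ by the energy bound, and $\sum_xd_x\le C(\bar H)(1+D(f))$ by (\ref{m2}). Hence
\begin{align*}
\int f^{17/7}\jb v^{-11/7}&\le C\sum_x\jb x^{-11/7}\int F_x^{17/7}\\
&\le C\sum_x\big(d_x^{15/7}+d_x^{13/7}\big)\le C(\bar H)(1+D(f))^{15/7}.
\end{align*}
This is (\ref{lp}) for $p=17/7$. For $p=1$, (\ref{lp}) is the energy bound. The functions $k$ and $\theta$ are affine in $1/p$ between these three values, so H\"older's inequality gives (\ref{lp}) for all $p\in[1,3]$.

We turn to optimality. Let $1\le\kappa\le R$, $\ell\le1$ and $m\le\min(R^{-2},1/3)$. Let $g$ be the Gaussian probability density with mean $Re_3$ and covariance $\ell^2\operatorname{diag}(1,1,\kappa^{-2})$. Put $M=M_{0,3}$ and $f=(1-m)M+mg$, which belongs to $\F$. The map $G\mapsto|LG|^2/G$ is subadditive. Applying this to the four terms of $G=f(v)f(w)$ gives
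$$D(f)\le m^2D(g)+2m\big(P(g,M)+P(M,g)\big).$$
We have $P(M,g)\le\sup_w\int9|v|^2M(v)|v-w|^{-1}dv\le C$. By (\ref{split}), $y\cdot(a*M)(v)y\le C\jb v^{-3}|y|_v^2$. With (\ref{peetre}) this gives $P(g,M)\le CR^{-1}\ell^{-2}$. If $\kappa=1$, then $D(g)=0$. In general, $\||\cdot|^{-1}*g\|_\infty\le C/\ell$ because $|z|\ge|z'|$, so that $D(g)\le2P(g,g)\le C\kappa^2\ell^{-3}$. Altogether,
$$D(f)\le C\Big(1+\frac m{R\ell^2}+1_{\kappa>1}\,\frac{m^2\kappa^2}{\ell^3}\Big),\qquad\|f\|_{L^p_k}\ge c\,R^k\,m\,\Big(\frac\kappa{\ell^3}\Big)^{1-1/p}.$$
In each of the following three cases, $D(f)$ stays bounded.
\begin{itemize}
\item If $(m,\ell,\kappa)=(R^{-2},R^{-3/2},1)$ and $R\to\infty$, then $\|f\|_{L^p_k}\ge cR^{k+\frac52-\frac9{2p}}$.
\item If $(m,\ell,\kappa)=(R^{-7},R^{-4},R)$ and $R\to\infty$, then $\|f\|_{L^p_k}\ge cR^{k+6-\frac{13}p}$.
\item If $R=\kappa=1$, $m=\ell^2$ and $\ell\to0$, then $\|f\|_{L^p_k}\ge c\,\ell^{\frac3p-1}$.
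\end{itemize}
Finally, $R=\kappa=1$, $m=|\ln\ell|^{-2}$ and $\ell\to0$ give $D(f)\le C\ell^{-2}$ and $\|f\|_{L^p_k}\ge cm\ell^{-2\theta(p)}$. So $\theta(p)$ cannot be lowered. In all four cases $mH(g)\to0$, and by convexity $\limsup H(f)\le H(M)<0$. $\square$

\section{$H$-solutions satisfy the entropy identity}\label{sec4}

Let $G_\var=M_{0,\var^{-2}}$ with $0<\var\le1$, and $f_\var=G_\var*f$ for $f\in\F$. By (\ref{cheb}),
\begin{equation}\label{score}
|\nabla\ln f_\var(x)|\le\frac{\int|v-x|\,G_\var(x-v)f(v)\,dv}{\var^2f_\var(x)}\le\var^{-2}\int|v-x|f(v)\,dv\le C\var^{-2}\jb x.
\end{equation}
We want to use $\varphi_\var=G_\var*\ln f_\var$ as a test function. This requires one more entropy dissipation estimate.

\begin{Lem}\label{moll}
Let $f\in\F$ with $D(f)<\infty$. Put $F=f(v)f(w)$ and $q_\var=L\bar\varphi_\var$. Then $\iint|z|^{-3}|q_\var|^2F\le C\,D(f)$ with an absolute constant $C$. Moreover $q_\var\to q$ weakly in $L^2(|z|^{-3}F)$ as $\var\to0$.
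\end{Lem}

\pf{Lemma \ref{moll}} Let $\Gamma=G_\var(v)G_\var(w)$, $F_\var=\Gamma*F$, and $S\vartheta=\Gamma*(F\vartheta)/F_\var$. The components of $L$ generate rotations of $\R^6$, so they commute with convolution by the radial function $\Gamma$. Since $LF=Fq$ and $\bar\varphi_\var=\Gamma*\ln F_\var$, we have
$$q_\var=\Gamma*h,\qquad h=L\ln F_\var=Sq.$$

Let $\omega=(\lambda^2+|z|^2)^{-3/2}$ with $\lambda\ge\var$. Then $\omega(X)\le C(1+|X-Y|/\var)^3\omega(Y)$ for $X,Y\in\R^6$. Hence $\Gamma*\omega^{\pm1}\le C\omega^{\pm1}$, and by Cauchy--Schwarz
\begin{equation}\label{ptw}
\omega^{\pm1}\,|\Gamma*g|^2\le C\,\Gamma*(\omega^{\pm1}|g|^2).
\end{equation}
So $g\mapsto\Gamma*g$ is bounded from $L^2(\omega^{\pm1}F_\var)$ to $L^2(\omega^{\pm1}F)$. Since $\int F_\var\,g\,S\vartheta=\int F\,\vartheta\,\Gamma*g$, duality shows that $S$ is bounded from $L^2(\omega F)$ to $L^2(\omega F_\var)$. These bounds are uniform in $\var$ and $\lambda$.

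Take $\lambda=\var$. We claim that
\begin{equation}\label{claim}
|z|^{-3}|q_\var|^2\le C\,\Gamma*(\omega|h|^2).
\end{equation}
For $|z|\ge\var$ this follows from (\ref{ptw}). Let now $X=(v,w)$ with $|z|\le\var$. The smooth function $q_\var=z\wedge(\nabla\varphi_\var(v)-\nabla\varphi_\var(w))$ vanishes to second order on $\{z=0\}$. Hence
$$|q_\var(X)|\le|z|^2\sup_{|X'-X|\le\var}|(\nabla^2\Gamma*h)(X')|.$$
For such $X'$ we have $|\nabla^2\Gamma(X'-Y)|\le C\var^{-2}e^{2|X-Y|/\var}\,\Gamma(X-Y)$. Also $\omega(Y)^{-1}\le C(\var+|X-Y|)^3$. By Cauchy--Schwarz,
$$|q_\var(X)|^2\le C|z|^4\,\var^{-4}\,\var^3\;\Gamma*(\omega|h|^2)(X),$$
which proves (\ref{claim}). Integrating (\ref{claim}) against $F$, we get
$$\iint|z|^{-3}|q_\var|^2F\le C\iint\omega|Sq|^2F_\var\le C\iint\omega|q|^2F\le C\,D(f).$$

Take now $\lambda=1$. The operators $T_\var\vartheta=\Gamma*S\vartheta$ are uniformly bounded on $L^2(\jb z^{-3}F)$. Let $X$ be a random vector with density $F$, and let $Y-X$ be independent of $X$ with density $\Gamma$. Let $X'$ be a conditionally independent copy of $X$ given $Y$. Then $T_\var\vartheta(X)=\mathbb E[\vartheta(X')|X]$ and $\mathbb E|X-X'|^2\le24\var^2$. So $T_\var\vartheta\to\vartheta$ in $L^2(F)$ when $\vartheta\in C_c^1$. By density, $q_\var=T_\var q\to q$ in $L^2(\jb z^{-3}F)$. With the uniform bound, this gives the weak convergence. $\square$

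\pf{Proposition \ref{ident}} We have $|L\bar\varphi|\le\|\nabla^2\varphi\|_\infty|z|^2$ and $\iint|z|F\le C$. So (\ref{Hsol}) extends to $\varphi=G_\var(x-\cdot)$. For this choice $\int|L\bar\varphi|\,dx\le C_\var|z|^2$, and therefore $\pa_tf_\var\in L^1([0,t]\times\R^3)$.

For $\delta>0$, let $\Phi_\delta(r)=\int_0^r(1+\ln(\delta+s))\,ds$ and $\varphi_{\var,\delta}=G_\var*\ln(\delta+f_\var)$. Since $f_\var$ is bounded, the chain rule and Fubini's theorem give
$$\int\Phi_\delta(f_\var(t))-\int\Phi_\delta(f_\var(0))=-\frac12\int_0^t\!\!\iint|z|^{-3}\,q\cdot L\bar\varphi_{\var,\delta}\;F\,dv\,dw\,ds.$$
By (\ref{score}), $|\nabla\varphi_{\var,\delta}|+|\nabla^2\varphi_{\var,\delta}|\le C_\var\jb v$ uniformly in $\delta$. Hence $|z|^{-3}|L\bar\varphi_{\var,\delta}|^2\le C_\var(\jb v^2+\jb w^2)$. We let $\delta\to0$, by monotone convergence on the left and dominated convergence on the right:
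$$H(f_\var(t))-H(f_\var(0))=-\frac12\int_0^t\!\!\iint|z|^{-3}\,q\cdot q_\var\;F\,dv\,dw\,ds.$$
As $\var\to0$, the left side tends to $H(f(t))-H(f_{in})$, by Jensen's inequality and lower semicontinuity. By Lemma \ref{moll} and dominated convergence in $s$, the right side tends to $-\int_0^tD(f(s))\,ds$. $\square$

\section{Estimates for the large time behavior}\label{sec5}

In this section, constants may depend on an upper bound for the entropy. The first lemma replaces the variant of Cercignani's conjecture proven in \cite{CDH}, which involves $\|f\|_{L^1_5}$ and the entropy of the tail.

\begin{Lem}\label{cerc}
For $f$ normalized and $R\ge1$, we have $H(f|\mu)\le C\,(R^3D(f)+E_R(f))$.
\end{Lem}

\pf{Lemma \ref{cerc}} Let $M$ be given by Theorem \ref{main}, and $\eta=\nabla\ln(f/M)$. Since $f$ is normalized, $H(f|M)=H(f|\mu)+H(\mu|M)\ge H(f|\mu)$.

Write $1=\sum_{j\ge0}\chi_j^2$ with $|\nabla\chi_j|\le C$. Here $\chi_0$ is supported in $\{|v|\le2R\}$, and for $j\ge1$, $\chi_j$ is supported in $A_j=\{2^{j-1}R\le|v|\le2^{j+1}R\}$. Let $m_j=\int\chi_j^2f$ and, when $m_j>0$, $g_j=\chi_j^2f/m_j$. By convexity, $H(f|M)\le\sum_jm_jH(g_j|M)$.

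The first inequality in (\ref{lsi}) gives
$$m_0H(g_0|M)\le\int f\,|\chi_0\eta+2\nabla\chi_0|^2\le C\big(R^3I(f|M)+E_R(f)\big).$$
For $j\ge1$, we have $H(g_j|M)\le H(g_j)+C\int g_j|v|^2$. We bound $H(g_j)$ by the second inequality in (\ref{lsi}) with $\lambda=(2^jR)^{-3}$. Since $|\nabla\ln f|\le|\eta|+C\jb v$, this gives
$$m_jH(g_j|M)\le C\int_{A_j}f\,\big(\jb v^{-3}|\eta|^2+|v|^2\big).$$
We sum over $j$ and use (\ref{m1}). $\square$
\medskip

The second lemma expresses that the energy located beyond $R$ moves little before times of order $R^3$.

\begin{Lem}\label{tail}
Let $f$ be an $H$-solution, $t>0$, $R\ge1$, and $\bar E_R=\sup_{s\le t}E_R(f(s))$. Then
\begin{align}
\bar E_{8R}&\le2E_R(f_{in})+C\big(tR^{-11/3}+t^{1/2}R^{-13/6}\big)\bar E_R,\label{up}\\
E_R(f(t))&\ge\tfrac12E_{8R}(f_{in})-C\big(tR^{-3}+t^{1/2}R^{-13/6}\big)\bar E_R.\label{low}
\end{align}
\end{Lem}

\pf{Lemma \ref{tail}} By \cite[Corollary 1.1]{D}, $H$-solutions are weak solutions. That is, for $\varphi\in C_c^\infty$ we have $\frac d{dt}\int f\varphi=\iint K_\varphi\,f(v)f(w)$, where
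$$K_\varphi=\tfrac12\,a(z):\big(\nabla^2\varphi(v)+\nabla^2\varphi(w)\big)-2|z|^{-3}z\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big).$$
By the conservation laws, we may add to $\varphi$ a linear combination of $1$ and $|v|^2$.

Take $\varphi=\Phi(|v|^2)$, with $\Phi$ smooth, $0\le\Phi''\le R^{-2}$, $\Phi=0$ on $[0,16R^2]$, and $\Phi'=1$ on $[25R^2,\infty)$. Then $\frac12E_{8R}(f)\le\int f\varphi\le E_R(f)$. A direct computation gives $K_\varphi=K_+-K_-$, where
\begin{align*}
K_+&=2|z|^{-3}\big(\Phi''(|v|^2)+\Phi''(|w|^2)\big)\,|v\wedge w|^2\ge0,\\
K_-&=2|z|^{-3}\big(\Phi'(|v|^2)-\Phi'(|w|^2)\big)\big(|v|^2-|w|^2\big)\ge0.
\end{align*}
Let $m=\int_{|v|>R}f$, so that $m\le R^{-2}E_R(f)$.

On $\{|z|\ge R\}$, the contribution of $K_+$ is at most $CR^{-3}m$ by the energy bound. The kernel $K_-$ vanishes unless $\min(|v|,|w|)\le5R$ and $\max(|v|,|w|)\ge4R$. In that case $\big||v|^2-|w|^2\big|\le11|z|^2$, so its contribution is at most $CR^{-1}m$.

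On $\{|z|<R\}$, we have $K_\pm\le C|z|^{-1}1_A(v)1_A(w)$ with $A=\{3R\le|v|\le6R\}$. Let $\chi$ be a radial cutoff, equal to $1$ on $A$ and supported in $\{R<|v|<7R\}$, with $|\nabla\chi|\le C/R$. Since $|\nabla\ln M|_v\le C\jb v$, estimate (\ref{m1}) gives $I(\chi^2f)\le C(D(f)+m/R)$. By (\ref{hls}), by (\ref{L3}) applied to $\chi^2f$, and because $E_R(f)\le3$, the contribution of this region is at most
$$C\,m^{3/2}R^{5/6}\Big(D(f)+\frac mR\Big)^{1/2}\le C\big(R^{-13/6}D(f)^{1/2}+R^{-11/3}\big)E_R(f).$$
We integrate in time, using $\int_0^tD(f)^{1/2}ds\le Ct^{1/2}$. For (\ref{up}) we drop $K_-$, and for (\ref{low}) we drop $K_+$. $\square$

\pf{Proposition \ref{rate}} For $t\ge1$ and $R\ge t^{3/10}$, (\ref{up}) gives $\bar E_{8R}\le2E_R(f_{in})+CR^{-1/3}\bar E_R$. After $n$ iterations,
$$\bar E_{8^nR}\le C_n\big(E_R(f_{in})+R^{-n/3}\big).$$
From now on, $R=\delta t^{1/3}$ with $\delta>0$ fixed. Since $1/3>3/10$, it follows that $\bar E_R\to0$ as $t\to\infty$. Under the assumption $E_R(f_{in})\le AR^{-\sigma}$, we take $n\ge3\sigma$ and get
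\begin{equation}\label{tl}
\bar E_R\le CR^{-\sigma}\quad\text{for }t\ge t_0(\delta,\sigma),\quad\text{with $C$ independent of }\delta.
\end{equation}

Let $h(t)=H(f(t)|\mu)$. By Proposition \ref{ident} and Lemma \ref{cerc}, $h$ is absolutely continuous, and $h'\le-cR^{-3}(h-C\bar E_R)$ almost everywhere on $[0,t]$. Hence
$$h(t)\le e^{-c/(2\delta^3)}\,h(t/2)+C\bar E_R.$$
As $h$ is bounded, this gives $h(t)\to0$. If (\ref{tl}) holds, we choose $\delta$ so small that $e^{-c/(2\delta^3)}\le2^{-1-\sigma/3}$. Then $y(t)=t^{\sigma/3}h(t)$ satisfies $y(t)\le\frac12y(t/2)+C$ for $t\ge t_0$, so it is bounded.

For the lower bound we choose $\delta$ large instead. By (\ref{low}) and (\ref{tl}), for large $t$,
$$E_R(f(t))\ge\big(c-C\delta^{-3}-o(1)\big)R^{-\sigma}\ge c'\,t^{-\sigma/3}.$$
Finally, (\ref{gibbs}) with $g=\mu\exp(\frac14|v|^21_{|v|>R})$ gives $h(t)\ge\frac14E_R(f(t))-Ce^{-R^2/8}$. $\square$

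\section{Conclusions and perspectives}

In the Coulomb case, Theorems \ref{main} and \ref{leb} identify the weighted Fisher information and the weighted $L^p$ norms which the entropy dissipation controls, given the mass, the energy and the entropy. Theorem \ref{two} describes the dissipation itself up to a factor $2$.

We have not optimized the absolute constant in Theorem \ref{main}, nor the dependence on $\bar H$ in Theorem \ref{leb}. The analogue of the function $k(p)$ for other values of $\gamma<-2$ remains to be computed. Smooth solutions do not blow up, by the theorem of Guillen and Silvestre \cite{GS}. Our results do not address the uniqueness of $H$-solutions, and it would be interesting to know whether Proposition \ref{ident} helps there.

\section*{Appendix: Classical inequalities}

Let $f$ be a probability density. If $\rho\ge0$ is measurable and $\phi\ge0$ is bounded and nonincreasing, Chebyshev's covariance inequality states that
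\begin{equation}\label{cheb}
\int\rho\,\phi(\rho)f\le\Big(\int\rho f\Big)\Big(\int\phi(\rho)f\Big).
\end{equation}
For integrable $g>0$ with $f\ln g\in L^1$, Jensen's inequality gives
\begin{equation}\label{gibbs}
H(f)\ge\int f\ln g-\ln\int g.
\end{equation}
On $\R^3$, the logarithmic Sobolev inequality \cite{G} and its Euclidean form give, for $M=M_{u,\beta}$ and all $\lambda>0$,
\begin{equation}\label{lsi}
H(f|M)\le\frac1{2\beta}\int f\,\Big|\nabla\ln\frac fM\Big|^2,\qquad H(f)\le\lambda\int f\,|\nabla\ln f|^2-\frac32\ln\lambda.
\end{equation}

On a square $Q\subset\R^2$ of side $\ell$, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{gn}
\int_Q|u|^{14/3}\le C\Big(\int_Qu^2\Big)\Big(\int_Q|\nabla u|^2+\ell^{-2}\int_Qu^2\Big)^{4/3}.
\end{equation}
On $\R^3$, Sobolev's inequality and a dilation of $v_3$ give
\begin{equation}\label{asob}
\|U\|_{L^6}^2\le C\Big(\int|\nabla'U|^2\Big)^{2/3}\Big(\int|\pa_3U|^2\Big)^{1/3}.
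\end{equation}
The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{hls}
\iint\frac{g(v)g(w)}{|v-w|}\,dv\,dw\le C\|g\|_{L^{6/5}}^2\le C\|g\|_{L^1}^{3/2}\|g\|_{L^3}^{1/2}.
\end{equation}
Finally, Hardy's inequality implies
\begin{equation}\label{hardy}
\int_0^\infty\!\!\int_0^\infty\frac{n(s)\,n(s')}{\max(s,s')}\,ds\,ds'\le4\int_0^\infty n(s)^2\,ds.
\end{equation}

\end{document}
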